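\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate,geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\AVR}{\mathrm{AVR}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hs}{\mathcal{H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\title[Fundamental groups and Euclidean volume growth]{A sharp bound for the fundamental groups of $4$-manifolds with nonnegative Ricci curvature and Euclidean volume growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a complete $4$-manifold with $\Ric\geq 0$ and asymptotic volume ratio $\theta>0$. We prove that
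$$|\pi_1(M)|\leq \theta^{-1/2}.$$
This improves the bound $\theta^{-1}$ of Li and Anderson, and every pair $(|\pi_1(M)|,\theta)$ allowed by the inequality occurs. Moreover, the Sylow subgroups of $\pi_1(M)$ are cyclic, and $\pi_1(M)$ has a cyclic subgroup of index at most $2$.

If only the universal cover of an open $4$-manifold with $\Ric\geq0$ is assumed to have Euclidean volume growth, we show that the possible infinite fundamental groups are exactly the thirteen Bieberbach groups of dimension at most $3$. Finally, the fundamental group is stable along a non-collapsing sequence of closed $4$-manifolds with a Ricci lower bound and a diameter bound, provided that the volume density of the limit is everywhere greater than $\frac14$. The constant $\frac14$ is optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{li} and \cite{anderson}, Li and Anderson proved that a complete manifold $M^n$ with $\Ric\geq0$ and Euclidean volume growth has a finite fundamental group, with
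\begin{equation}\label{eqlianderson}
|\pi_1(M)|\leq\frac{1}{\AVR(M)},\qquad \AVR(M)=\lim_{r\to\infty}\frac{\Vol(B_r(p))}{\omega_nr^n}.
\end{equation}
Here $\omega_n$ is the volume of the Euclidean unit ball. For $n=3$, such a manifold is contractible \cite{zhu}, and $n=4$ is the first dimension in which the group can be non-trivial.

In dimension $4$, Bru\`e-Pigati-Semola \cite{bps} showed that the cross-sections of the asymptotic cones are homeomorphic to spherical space forms, and Zhou \cite{zhoufamily} showed that all spherical space forms arise. Huang-Huang \cite{hh} studied open $4$-manifolds with $\Ric\geq0$ whose universal covers have Euclidean volume growth. They proved that the fundamental group is either a crystallographic group of rank at most $3$, or a quotient of the fundamental group of a spherical $3$-manifold. These results leave the following question open.

\begin{question}\label{question}
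What is the optimal form of \eqref{eqlianderson} in dimension $4$? Which of the groups allowed by \cite{hh} actually occur?
\end{question}

Our main theorem is a complete answer to the first part of Question \ref{question}.

\begin{thm}\label{thmmain}
Let $(M^4,g)$ be complete, with $\Ric_g\geq0$ and $\AVR(M)>0$. If $C(Z)$ is an asymptotic cone of $M$, then $|\pi_1(M)|^2$ divides $|\pi_1(Z)|$, and
\begin{equation}\label{eqmain}
|\pi_1(M)|\leq\frac{1}{\sqrt{\AVR(M)}}.
\end{equation}
If equality holds in \eqref{eqmain}, then $C(Z)$ is a flat cone $\R^4/\Gamma$ with $|\Gamma|=|\pi_1(M)|^2$.

Conversely, for any integer $d\geq1$ and any $\theta\in(0,d^{-2}]$, there is a complete $4$-manifold with $\Ric\geq0$, fundamental group $\Z/d$ and asymptotic volume ratio $\theta$.
\end{thm}

\begin{rmk}
In particular, $\AVR(M)>\frac14$ implies that $M$ is simply connected. We do not assume that $M$ has finite topological type, or that $Z$ is smooth. Equality in \eqref{eqmain} is attained by the known free quotients of Gibbons-Hawking spaces \cite{suvaina,wright}.
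\end{rmk}

\begin{rmk}
When $n\geq6$, the exponent in \eqref{eqlianderson} cannot be improved. Indeed, B\"ohm's Ricci-flat warped product metric on $\R^{n-3}\times\Sp^3$ has Euclidean volume growth \cite{bohm}. Its quotient by the Hopf action of $\Z/d$ on $\Sp^3$ has asymptotic volume ratio $c(n)/d$. We do not know the optimal exponent for $n=5$.
\end{rmk}

For the second part of Question \ref{question}, we have the following result.

\begin{thm}\label{thmgroups}
Let $(M^4,g)$ be complete and non-compact, with $\Ric_g\geq0$. Assume that the universal cover of $M$ has Euclidean volume growth.
\begin{enumerate}[1)]
\item If $\pi_1(M)$ is infinite, then it is the fundamental group of a closed flat manifold of dimension $1$, $2$ or $3$. All thirteen such groups occur.
\item If $\pi_1(M)$ is finite, then it is either cyclic or isomorphic to
\begin{equation}\label{eqmetacyclic}
\Z/m\times\left(\Z/k\rtimes\Z/2^j\right),
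\end{equation}
where $m\geq1$ and $k\geq3$ are odd and coprime, $j\geq1$, and a generator of $\Z/2^j$ acts by inversion. All cyclic groups occur.
\end{enumerate}
\end{thm}

\begin{rmk}
Thus a finite group which is nilpotent or has odd order occurs if and only if it is cyclic. The groups $\Z/2\times\Z/2$, $Q_8$, $A_4$, $S_4$, $A_5$ and the binary icosahedral group never occur, although all of them are allowed by \cite{hh}. We do not decide which of the groups \eqref{eqmetacyclic} occur. The second part of Question \ref{question} remains open for this one family.
\end{rmk}

Let us describe the proof of \eqref{eqmain}. The group $G=\pi_1(M)$ acts on the cross-section $Y$ of an asymptotic cone of the universal cover, and $Z=Y/G$. This action is free, so $Z$ defines a class in $H_3(G;\Z)$. The class is represented by the boundary of a large domain in $M$. The covering extends over this domain, and therefore the class is zero. A computation in group cohomology then shows that $|G|^2$ divides $|\pi_1(Z)|$, and volume comparison gives $|\pi_1(Z)|\leq\AVR(M)^{-1}$. The appearance of a square is analogous to the classical fact that the first homology of the boundary of a rational homology $4$-ball has square order \cite{cassongordon}.

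The argument is local, and all of our restrictions follow from the next statement.

\begin{prop}\label{propkey}
Let $G$ be a finite group acting freely and isometrically on complete connected orientable $4$-manifolds $N_i$. Assume that $\Ric_{N_i}\geq-\delta_i$ with $\delta_i\to0$, and that $p_i\in N_i$ satisfy
$$\Vol(B_1(p_i))\geq v>0,\qquad \max_{h\in G}d(p_i,hp_i)\to0 .$$
Assume that $(N_i,p_i)$ converges to a metric cone $(C(Y),o)$, and that each $h\in G$ converges to an isometry of $C(Y)$. Set $Z=Y/G$. Then:
\begin{enumerate}[1)]
\item $G$ acts freely on $Y$, and $Z$ is homeomorphic to a spherical space form,
\item the induced surjection $\pi_1(Z)\to G$ is zero on $H_3(\,\cdot\,;\Z)$,
\item $|G|^2$ divides $|\pi_1(Z)|$, and $G$ is cyclic or of the form \eqref{eqmetacyclic},
\item $\Hs^3(Z)\leq|G|^{-2}\Hs^3(\Sp^3)$, and equality implies that $Z$ is isometric to $\Sp^3/\Gamma$ with $|\Gamma|=|G|^2$.
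\end{enumerate}
\end{prop}

The proposition also applies to sequences of closed manifolds. A non-collapsing sequence with a Ricci lower bound can lose part of its fundamental group in the limit; see Otsu \cite{otsu}, Pan-Wang \cite{panwang} and Brena \cite{brena}. In any dimension, volume comparison shows that this can only happen at points where the volume density
$$\Theta(x)=\lim_{r\to0}\frac{\Hs^n(B_r(x))}{\omega_nr^n}$$
is at most $\frac12$. In dimension $4$ we find the optimal threshold.

\begin{thm}\label{thmclosed}
Let $(M_i^4,g_i)\xrightarrow{GH}(X,d_X)$ be closed manifolds with $\Ric_{g_i}\geq-3$, $\diam(M_i)\leq D$ and $\Vol(M_i)\geq v>0$.
\begin{enumerate}[1)]
\item Let $\gamma_i$ be loops based at points converging to $x\in X$. If their lengths tend to $0$ and each $\gamma_i$ has order $d$ in $\pi_1(M_i)$, then $\Theta(x)\leq d^{-2}$.
\item If $\Theta>\frac14$ on $X$, then $\pi_1(M_i)\cong\pi_1(X)$ for all large $i$.
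\end{enumerate}
The constants $d^{-2}$ and $\frac14$ are optimal, even if $|\Ric_{g_i}|\leq3$.
\end{thm}

The examples which show sharpness are given in Section \ref{sectionexamples}. Section \ref{sectioncone} is devoted to Proposition \ref{propkey}, and the three theorems are deduced in Section \ref{sectionproofs}. The group-theoretic computation is in Appendix \ref{appendixgroups}.

\section{Examples with cyclic fundamental group}\label{sectionexamples}

We first recall the quotients of Gibbons-Hawking spaces \cite{gh} studied in \cite{suvaina,wright}.

\begin{lmm}\label{lmmwahl}
For every $d\geq1$, there is a Ricci-flat ALE manifold $(W_d,g)$ with $\pi_1(W_d)\cong\Z/d$, asymptotic to $\R^4/\Gamma_d$ with $|\Gamma_d|=d^2$.
\end{lmm}

\begin{proof}
Take $W_1=\R^4$. For $d\geq2$, let $a_1,\dots,a_d\in\mathbb{C}\times\{0\}\subset\R^3$ be the $d$-th roots of unity, and set $V=\sum_j\frac{1}{2|x-a_j|}$. Let $\eta$ be a connection with curvature $*dV$ on a circle bundle over $\R^3\setminus\{a_1,\dots,a_d\}$. After adding one point over each $a_j$, the metric
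$$V\,g_{\R^3}+V^{-1}\eta^2$$
is a smooth Ricci-flat ALE metric on a simply connected manifold $\widetilde W_d$. Its group at infinity has order $d$.

The rotation of angle $2\pi/d$ about the vertical axis preserves $V$. Since the base is simply connected, this rotation lifts to a bundle automorphism $\gamma$ preserving $\eta$. Over the axis, $\gamma$ commutes with parallel transport, so it rotates all fibers by the same angle. After composing with an element of the structure group, we may assume that this angle is $2\pi/d$.

Then $\gamma^d$ covers the identity, preserves $\eta$ and fixes one fiber, so $\gamma^d=\mathrm{id}$. For $0<l<d$, the isometry $\gamma^l$ moves every point of the base outside the axis, including the points $a_j$, and it has no fixed point over the axis. Hence $W_d=\widetilde W_d/\langle\gamma\rangle$ is smooth, with fundamental group $\Z/d$ and asymptotic volume ratio $d^{-2}$. It is Ricci-flat with curvature in $L^2$, and thus ALE \cite{bkn}.
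\end{proof}

Next we decrease the asymptotic volume ratio by a conformal change.

\begin{prop}\label{propexamples}
For any $\theta\in(0,d^{-2}]$, the manifold $W_d$ has a complete metric with $\Ric\geq0$ and asymptotic volume ratio $\theta$.
\end{prop}

\begin{proof}
Write $\theta=\lambda^3d^{-2}$ with $\lambda\in(0,1]$. The radial function $\rho$ of the ALE coordinates satisfies
$$|\nabla\rho|^2=1+O(\rho^{-1}),\qquad \rho\nabla^2\rho=g-d\rho^2+O(\rho^{-1}).$$
Let $s=\log\rho-T$, where $T$ is a large constant. Define
$$a(s)=\begin{cases}0,&s\leq0,\\ (1-\lambda)e^{-1/s},&s>0,\end{cases}\qquad \sigma=-\int_0^sa(t)\,dt .$$
Extend $\sigma$ by zero to $W_d$, and let $\tilde g=e^{2\sigma}g$. Since $g$ is Ricci-flat,
$$\Ric_{\tilde g}=-2\left(\nabla^2\sigma-d\sigma^2\right)-\left(\Delta\sigma+2|\nabla\sigma|^2\right)g .$$
We have $d\sigma=-a\rho^{-1}d\rho$ and
$$\rho^2\nabla^2\sigma=(a-a')\,d\rho^2-a\,(g-d\rho^2)+O(a\rho^{-1}).$$
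Therefore
$$\rho^2\Ric_{\tilde g}=3a'\,d\rho^2+(a'+4a-2a^2)(g-d\rho^2)+O\left((a+a')\rho^{-1}\right),$$
where the implied constant is independent of $T$. For $s>0$ we have $0\leq a<1$, $a'\geq0$ and $a=s^2a'$. Hence
$$(a+a')\rho^{-1}=(1+s^2)e^{-s}e^{-T}a'\leq e^{-T}a',$$
and $\rho^2\Ric_{\tilde g}\geq(1-Ce^{-T})a'g\geq0$ when $T$ is large.

Let $R=\int e^\sigma d\rho$. Since $a\leq1-\lambda$, we have $R\to\infty$ as $\rho\to\infty$, so $\tilde g$ is complete. Moreover, $\frac{d}{dR}(\rho e^\sigma)=1-a\to\lambda$. Thus $\tilde g$ is asymptotic to $dR^2+\lambda^2R^2g_{\Sp^3/\Gamma_d}$, and its asymptotic volume ratio is $\lambda^3d^{-2}$.
\end{proof}

To get closed examples, we insert a shrinking copy of $W_d$ and cut off on a fixed annulus. This way of contracting a compact core with a uniform Ricci bound is standard. It is used, for instance, for a disk bundle over $\R P^2$ in \cite{zhoutori}.

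\begin{prop}\label{propclosedexamples}
For every $d\geq2$, there is a closed $4$-manifold $M$ with $\pi_1(M)\cong\Z/d$ and a non-collapsing sequence of metrics on $M$ with $|\Ric|\leq3$, such that:
\begin{enumerate}[1)]
\item the limit is a compact simply connected space, and $\Theta=1$ except at two points, where $\Theta=d^{-2}$,
\item generators of $\pi_1(M)$ are represented by loops whose lengths tend to $0$ and which converge to one of these two points.
\end{enumerate}
\end{prop}

\begin{proof}
Let $X$ be the suspension of $\Sp^3/\Gamma_d$, with a smooth orbifold metric which is flat on the balls of radius $3$ about the two poles. As $\epsilon\to0$, the metrics $\epsilon^2g$ on $W_d$ converge smoothly to the flat metric on the annulus $\{1\leq\epsilon\rho\leq2\}$. At each pole, we join the two metrics on this annulus by a fixed cut-off function.

This gives metrics on the double $M$ of a large compact domain in $W_d$. They converge to $X$, and their Ricci curvatures are bounded independently of $\epsilon$. A fixed rescaling makes this bound at most $3$. Since $\widetilde W_d$ has one end, the map $\Gamma_d\to\pi_1(W_d)$ is onto. By van Kampen's theorem, $\pi_1(M)\cong\pi_1(W_d)$. A fixed loop generating $\pi_1(W_d)$ has length $O(\epsilon)$.
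\end{proof}

\section{Free actions on manifolds close to a cone}\label{sectioncone}

In this section we prove Proposition \ref{propkey}. We use freely the splitting theorem, volume convergence, and the fact that tangent cones and asymptotic cones in the non-collapsed setting are metric cones \cite{cc96,cc97,colding}.

\subsection{Results on non-collapsed limits}

We need the following three further results.

\begin{thm}[\cite{bps}]\label{thmbps}
Let $X$ be a non-collapsed limit of complete smooth $4$-manifolds with a uniform Ricci lower bound.
\begin{enumerate}[1)]
\item If $X=C(Z)$, then $Z$ is a closed topological $3$-manifold whose universal cover is homeomorphic to $\Sp^3$.
\item If $X=\R\times C(\Sigma)$, then $\Sigma$ is homeomorphic to $\Sp^2$.
\end{enumerate}
\end{thm}

By Perelman's theorem \cite{morgantian}, the manifold $Z$ in 1) is homeomorphic to a spherical space form. In particular, it is orientable.

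Recall that a harmonic map $u:B_r(x)\to\R^2$ is $\epsilon$-splitting if $|\nabla u|\leq1+\epsilon$, and the averages over $B_r(x)$ of $|\langle\nabla u^\alpha,\nabla u^\beta\rangle-\delta^{\alpha\beta}|^2$ and $r^2|\nabla^2u^\alpha|^2$ are less than $\epsilon^2$. The next statement is the slicing theorem of Cheeger-Naber.

\begin{thm}[\cite{cn}]\label{thmslicing}
For every $\epsilon>0$ there is $\delta>0$ with the following property. Let $M^4$ satisfy $\Ric\geq-\delta$, and let $u:B_2(p)\to\R^2$ be $\delta$-splitting with $u(p)=0$. Then for all $s\in B_1(0)\subset\R^2$ outside a set of measure less than $\epsilon$, all $x\in u^{-1}(s)\cap B_1(p)$ and all $r\leq1$, there is $A\in GL(2,\R)$ such that $A\circ u$ is $\epsilon$-splitting on $B_r(x)$.
\end{thm}

The third result is the local form of the Reifenberg theorem of Cheeger-Colding. It applies at regular points, which are dense in any non-collapsed limit.

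\begin{fact}[{\cite[Appendix 1]{cc97}}]\label{factreifenberg}
Let $X_i^4\to X$ be a non-collapsing sequence with a uniform Ricci lower bound, and let $x_i\in X_i$ converge to a regular point $x$. Then there exist $r>0$, a neighborhood $U$ of $x$ homeomorphic to $\R^4$, and, for large $i$, open topological embeddings $\varphi_i:U\to X_i$ whose images contain $B_r(x_i)$. The maps $\varphi_i$ converge uniformly to the inclusion $U\subset X$ along the Gromov-Hausdorff convergence.
\end{fact}

\begin{lmm}\label{lmmlevel}
Let $X_i^4\to\R^2\times S$ be a non-collapsing sequence with a uniform Ricci lower bound, and let $w\in S$. Assume that continuous maps $u_i$ converge uniformly, near $(0,w)$, to the projection onto $\R^2$. If $s_i\to0$ in $\R^2$, then $(0,w)$ is a limit of points of $u_i^{-1}(s_i)$.
\end{lmm}

\begin{proof}
The regular set is dense and invariant under the translations of $\R^2$. By a diagonal argument, we may therefore assume that $(0,w)$ is regular. Let $U$ and $\varphi_i$ be as in Fact \ref{factreifenberg}, and let $D\subset\R^2$ be a small closed disk about $0$ with $D\times\{w\}\subset U$. The maps $b\mapsto u_i(\varphi_i(b,w))$ converge uniformly to the identity of $D$. By degree theory, they take the value $s_i$ for large $i$. Since $D$ is arbitrarily small, the lemma follows.
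\end{proof}

\subsection{Freeness of the limit action}

For blow-downs of a fixed manifold, the conclusion of this subsection is close to the work of Huang-Huang \cite{hh}. We give a proof because we need it for arbitrary sequences. The blow-up along a level set follows the method by which Cheeger-Naber \cite{cn} exclude singularities of codimension $2$, with the displacement function in place of the harmonic radius.

\begin{lmm}\label{lmmcodim2}
Let $H$ be a group of prime order acting freely and isometrically on complete $4$-manifolds $N_i$, with $\Ric_{N_i}\geq-\delta_i$ and $\delta_i\to0$. Assume that $(N_i,p_i)$ converges equivariantly, without collapse, to $(\R^2\times S_0,(0,w_0))$, and that the limit action preserves the projection onto $\R^2$. Then $H$ does not fix $(0,w_0)$.
\end{lmm}

\begin{proof}
Suppose that it does. The smooth manifolds $M_i=N_i/H$ converge without collapse to $\R^2\times(S_0/H)$. Let $\bar p_i$ be the image of $p_i$. For $x\in M_i$ with a lift $\tilde x$, set
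$$\ell_i(x)=\min_{h\in H\setminus\{1\}}d(\tilde x,h\tilde x).$$
This is a positive $2$-Lipschitz function, and $\ell_i(\bar p_i)\to0$.

By \cite{cc96}, there are $\delta_i'$-splitting maps $u_i:B_2(\bar p_i)\to\R^2$, with $\delta_i'\to0$ and $u_i(\bar p_i)=0$, which converge to the projection. We can choose $\epsilon_i\to0$ and $s_i\to0$ such that the conclusion of Theorem \ref{thmslicing} holds on
$$L_i=u_i^{-1}(s_i)\cap B_1(\bar p_i)$$
with $\epsilon=\epsilon_i$. By Lemma \ref{lmmlevel}, there are $x_i\in L_i$ with $d(x_i,\bar p_i)\to0$. Hence $\ell_i(x_i)\to0$.

Let $y_i$ be a minimum point on $L_i$ of the function $\ell_i/(1-d(\cdot,\bar p_i))$, and let $r_i=\ell_i(y_i)$. Comparing with $x_i$, we see that $r_i/(1-d(y_i,\bar p_i))\to0$. It follows from minimality that, for every fixed $R$,
\begin{equation}\label{eqdisplacement}
\ell_i\geq(1-o(1))\,r_i\qquad\text{on } u_i^{-1}(s_i)\cap B_{Rr_i}(y_i).
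\end{equation}

Now multiply the distances on $N_i$ by $r_i^{-1}$, and take a lift $\tilde y_i$ of $y_i$ as base point. A generator of $H$ moves $\tilde y_i$ by distance $1$. After passing to a subsequence, we get a limit space $X$ with an isometric action of $H$. By the Bishop-Gromov inequality, $X$ is non-collapsed and has Euclidean volume growth.

Choose $R_i\to\infty$ with $R_ir_i\leq1$ and $R_i^4\epsilon_i\to0$. Let $A_i\circ u_i$ be $\epsilon_i$-splitting on $B_{R_ir_i}(y_i)$, and let $v_i$ be the lift of $r_i^{-1}A_i(u_i-s_i)$ to $N_i$. By volume comparison, $v_i$ is $o(1)$-splitting on each ball of fixed radius about $\tilde y_i$ in the rescaled metric. Thus, along a subsequence, $v_i$ converges to the projection of an isometric splitting $X=\R^2\times S$. The maps $v_i$ are $H$-invariant, so $H$ acts only on the factor $S$.

The space $S$ is a non-collapsed $\mathrm{RCD}(0,2)$ space \cite{dpg}, and hence an Alexandrov surface of nonnegative curvature \cite{ls}. A non-compact such surface is either contractible, or a flat cylinder or M\"obius band. The last two have linear volume growth, so $S$ is contractible. By Smith theory \cite[Chapter III]{bredon}, $H$ fixes a point $w\in S$.

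By Lemma \ref{lmmlevel}, the fixed point $(0,w)$ is a limit of points of $v_i^{-1}(0)$. At the images of these points in $M_i$, we have $r_i^{-1}\ell_i\to0$. This contradicts \eqref{eqdisplacement}.
\end{proof}

\begin{lmm}\label{lmmfree}
In the setting of Proposition \ref{propkey}, $G$ acts freely on $Y$.
\end{lmm}

\begin{proof}
Otherwise, a subgroup $H$ of prime order fixes a point $q\in C(Y)\setminus\{o\}$. An equivariant tangent cone at $q$ has the form $\R\times C(\Sigma)$. The group $H$ fixes its base point. It also preserves the $\R$-coordinate, because this coordinate is a limit of rescalings of the invariant function $d(o,\cdot)-d(o,q)$.

By a diagonal argument, $\R\times C(\Sigma)$ is an equivariant limit of rescalings of the manifolds $N_i$. Therefore $\R\times C(\Sigma/H)$ is a non-collapsed limit of rescalings of the smooth manifolds $N_i/H$. By Theorem \ref{thmbps}, both $\Sigma$ and $\Sigma/H$ are homeomorphic to $\Sp^2$. Hence $H$ cannot act freely on $\Sigma$. Its order is prime, so it fixes a point $z\in\Sigma$.

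We blow up once more, at the point $(0,(1,z))\in\R\times C(\Sigma)$. This gives an equivariant limit $\R^2\times S_0$ of rescalings of the $N_i$. As before, $H$ fixes the base point and preserves both Euclidean coordinates. This contradicts Lemma \ref{lmmcodim2}.
\end{proof}

\subsection{The class of the cross-section}

We keep the notation of Proposition \ref{propkey}. Set $M_i=N_i/G$, and let $\bar p_i$ be the image of $p_i$. Then $(M_i,\bar p_i)\to(C(Z),o)$ without collapse. By Theorem \ref{thmbps} and Lemma \ref{lmmfree}, the map $Y\to Z$ is a connected $G$-covering of a spherical space form. Let $c:Z\to BG$ be its classifying map.

\begin{lmm}\label{lmmclass}
We have $c_*[Z]=0$ in $H_3(G;\Z)$.
\end{lmm}

\begin{proof}
We write $B_r$ for the open ball of radius $r$ about the vertex of $C(Z)$. There are three steps.

\smallskip
\emph{Step 1. Continuous approximations.} The cone $\bar B_4$ over the closed manifold $Z$ is a neighborhood retract in a Euclidean space. We average Gromov-Hausdorff approximations by a fine partition of unity and apply the retraction. This gives continuous $o(1)$-Gromov-Hausdorff approximations
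$$f_i:B_3(\bar p_i)\to C(Z)$$
of $B_3$. For large $i$, the set $W_i=f_i^{-1}(B_2)$ is relatively compact in $B_3(\bar p_i)$, and $f_i:W_i\to B_2$ is proper.

Let $\Omega=B_2\setminus\bar B_{1/2}$, and let $\widetilde\Omega\subset C(Y)$ be its preimage. On $\widetilde\Omega$, the displacements of the non-trivial elements of $G$ have a positive lower bound. Let $\Phi_i$ be the almost equivariant approximations from $N_i$ to $C(Y)$. If $q\in N_i$ lies over a point $\bar q\in f_i^{-1}(\Omega)$, then exactly one lift of $f_i(\bar q)$ is close to $\Phi_i(q)$. Call it $F_i(q)$. By uniqueness, $F_i$ is continuous and $G$-equivariant. Thus over $f_i^{-1}(\Omega)$, the covering $N_i\to M_i$ is the pull-back of $\widetilde\Omega\to\Omega$.

\smallskip
\emph{Step 2. Degree and orientation.} Fix a regular point $x\in B_1\setminus\bar B_{1/2}$, and take $U$ and $\varphi_i:U\to M_i$ from Fact \ref{factreifenberg}. For large $i$, the set $f_i^{-1}(x)$ lies in the interior of the image under $\varphi_i$ of a fixed small closed coordinate ball about $x$. The maps $f_i\circ\varphi_i$ converge uniformly to the inclusion. Hence $f_i$ has local degree $\pm1$ over $x$. Lifting this coordinate ball, we see that $F_i$ has local degree $\pm1$ over each lift of $x$.

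Orient $N_i$ and $Y$. The map $F_i$ is proper and $\widetilde\Omega$ is connected, so $\deg F_i=\pm1$. Since $Z$ is orientable, $G$ preserves the orientation of $\widetilde\Omega$. By the equivariance of $F_i$, it also preserves the orientation of the connected manifold $N_i$. Thus $M_i$ is oriented.

\smallskip
\emph{Step 3. The cycle bounds.} Let $E=B_2\setminus\bar B_1$ and $E_i=f_i^{-1}(E)$. The set $W_i\setminus E_i$ is compact, so the orientation defines a class $\mu_i\in H_4(W_i,E_i;\Z)$. The maps
$$H_4(B_2,B_2\setminus\{x\})\longleftarrow H_4(B_2,E)\xrightarrow{\ \partial\ }H_3(E)\cong H_3(Z)$$
are isomorphisms. By Step 2, it follows that $(f_i)_*\partial\mu_i=\pm[Z]$.

Let $c_i:W_i\to BG$ classify the restriction of $N_i\to M_i$, and let $\iota:E_i\to W_i$ be the inclusion. By Step 1,
$$\pm c_*[Z]=(c_i)_*\iota_*\partial\mu_i .$$
The right-hand side vanishes, because $\iota_*\partial=0$ in the exact sequence of the pair $(W_i,E_i)$.
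\end{proof}

\begin{proof}[Proof of Proposition \ref{propkey}]
Statement 1) has been proved. Let $\Gamma=\pi_1(Z)$. Since $\pi_2(Z)=0$, the space $B\Gamma$ is obtained from $Z$ by attaching cells of dimension at least $4$. Hence $[Z]$ generates $H_3(\Gamma;\Z)$, and 2) follows from Lemma \ref{lmmclass}.

Let $\phi:\Gamma\to G$ be the surjection. Any subgroup $Q\leq G$ also satisfies the hypotheses of the proposition, and $\pi_1(Y/Q)=\phi^{-1}(Q)$. By 2), the map $\phi^{-1}(Q)\to Q$ is zero on $H_3$ for every $Q$. Now 3) follows from Lemma \ref{lmmgroups}.

The space $(Z,d_Z,\Hs^3)$ is a non-collapsed $\mathrm{RCD}(2,3)$ space \cite{ketterer}, and so is its universal cover $\widetilde Z$ \cite{mw}. By volume comparison \cite{dpg},
$$|G|^2\,\Hs^3(Z)\leq|\Gamma|\,\Hs^3(Z)=\Hs^3(\widetilde Z)\leq\Hs^3(\Sp^3).$$
If equality holds throughout, then $|\Gamma|=|G|^2$, and $C(\widetilde Z)$ is Euclidean by volume rigidity \cite{dpg}. This proves 4).
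\end{proof}

\section{Fundamental groups}\label{sectionproofs}

\subsection{Open manifolds}

\begin{proof}[Proof of Theorem \ref{thmmain}]
The group $G=\pi_1(M)$ is finite by \eqref{eqlianderson}. Let $r_i\to\infty$ be scales such that $(M,r_i^{-2}g,p)$ converges to $C(Z)$. After passing to a subsequence, the rescaled universal covers $N_i=(\widetilde M,r_i^{-2}\tilde g)$, based at a fixed lift of $p$, satisfy the hypotheses of Proposition \ref{propkey}, with $Y/G=Z$. By volume convergence,
$$\AVR(M)=\frac{\Hs^3(Z)}{\Hs^3(\Sp^3)}.$$
Statements 3) and 4) of the proposition give the divisibility, the inequality \eqref{eqmain} and the equality case. The converse is Proposition \ref{propexamples}.
\end{proof}

When the fundamental group is infinite, we choose the scales so that the asymptotic cone of the universal cover splits.

\begin{proof}[Proof of Theorem \ref{thmgroups}]
If $\pi_1(M)$ is finite, then $M$ itself has Euclidean volume growth. In this case 2) follows from Proposition \ref{propkey}, applied as above, and from Lemma \ref{lmmwahl}.

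Assume that $\pi_1(M)$ is infinite. By \cite{hh}, it is a crystallographic group of rank at most $3$. A torsion-free crystallographic group is the fundamental group of a closed flat manifold. So it suffices to show that every finite subgroup $G\leq\pi_1(M)$ is trivial.

Fix $\tilde p\in\widetilde M$. The deck group acts properly, so there are $\gamma_i\in\pi_1(M)$ with $r_i=d(\tilde p,\gamma_i\tilde p)\to\infty$. Along a subsequence, $(\widetilde M,r_i^{-2}\tilde g,\tilde p)$ converges $G$-equivariantly to a cone $(C(Y),o)$, and $\gamma_i$ converges to an isometry $\gamma$ with $d(o,\gamma o)=1$.

The limit is then also a metric cone with vertex $\gamma o$. Hence the segment from $\gamma o$ to $o$ extends beyond $o$ as a minimizing geodesic. It follows that $Y$ has two points at distance $\pi$, so $C(Y)$ contains a line and splits as $\R\times C(\Sigma)$. By Theorem \ref{thmbps}, $Y$ is the suspension of a $2$-sphere, and is therefore simply connected.

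By Proposition \ref{propkey}, $G$ acts freely on $Y$, and $|G|^2$ divides $|\pi_1(Y/G)|=|G|$. Thus $G$ is trivial.

Conversely, let $F^k$ be a closed flat manifold with $1\leq k\leq3$. Then $F\times\R^{4-k}$ satisfies the hypotheses of the theorem. The numbers of possible groups for $k=1,2,3$ are $1$, $2$ and $10$, respectively.
\end{proof}

\subsection{Closed manifolds}

\begin{proof}[Proof of Theorem \ref{thmclosed}]
We first prove 1). Let $p_i$ be the base point of $\gamma_i$. The loop $\gamma_i$ generates a free action of $G=\Z/d$ on $\widetilde M_i$. The diameter of the orbit of the corresponding lift $\tilde p_i$ tends to $0$. Along a subsequence, $(\widetilde M_i,\tilde p_i)$ converges equivariantly to a non-collapsed space $(X',x')$, and $G$ fixes $x'$.

Let $C(Y)$ be an equivariant tangent cone at $x'$. By a diagonal argument, it is a limit of rescalings of $\widetilde M_i$ which satisfy the hypotheses of Proposition \ref{propkey}. Hence the volume density of $X'/G$ at the image of $x'$ is at most $d^{-2}$.

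Since $\widetilde M_i/G\to M_i$ is a Riemannian covering, the volume of $B_r(p_i)$ is at most the volume of the corresponding ball in $\widetilde M_i/G$. Letting $i\to\infty$ and then $r\to0$, we obtain $\Theta(x)\leq d^{-2}$.

Now assume that $\Theta>\frac14$ on $X$. We claim that the lengths of the non-contractible loops in $M_i$ have a uniform positive lower bound. Otherwise, along a subsequence, there are non-contractible loops $\gamma_i$ at points $p_i\to x$ whose lengths tend to $0$.

We bound their orders by Anderson's counting argument \cite{andersonshort}. The Dirichlet domain of $\tilde p_i$ has volume at least $v$ and lies in $\bar B_D(\tilde p_i)$. By volume comparison, at most $N=N(D,v)$ deck transformations move $\tilde p_i$ by distance at most $1$. For large $i$, these include $1,\gamma_i,\dots,\gamma_i^N$, so $\gamma_i$ has order at most $N$. Along a further subsequence, this order is a constant $d\geq2$. Then 1) gives $\Theta(x)\leq\frac14$, and this contradiction proves the claim.

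The compact space $X$ is semi-locally simply connected \cite{panwei}. Hence there is $\epsilon>0$ such that every loop of length at most $\epsilon$, in $X$ or in any $M_i$, is contractible.

For large $i$, transfer loops between $M_i$ and $X$ as follows: subdivide the loop finely, apply a Gromov-Hausdorff approximation to the vertices, and join consecutive images by shortest paths. Applying the same procedure to a fine triangulation of a homotopy, we see that this is well defined on homotopy classes, because the transferred triangles have perimeter less than $\epsilon$. For the same reason, the two resulting homomorphisms are inverse to each other. This proves 2).

The optimality of the constants is Proposition \ref{propclosedexamples}.
\end{proof}

\appendix

\section{Quotients of spherical groups which kill the fundamental class}\label{appendixgroups}

Here we prove the algebraic statement used in Proposition \ref{propkey}. The facts on group cohomology can be found in \cite{brown}. Recall that a finite group which acts freely and orthogonally on $\Sp^3$ is isomorphic to a subgroup of $U(2)$ \cite[Section 4]{scott}. Its Sylow subgroups are cyclic or generalized quaternion \cite[Chapter VI]{brown}.

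\begin{lmm}\label{lmmgroups}
Let $\Gamma$ be a finite group acting freely and orthogonally on $\Sp^3$, and let $\phi:\Gamma\to G$ be a surjection. Assume that $\phi^{-1}(Q)\to Q$ is zero on $H_3(\,\cdot\,;\Z)$ for every subgroup $Q\leq G$. Then $|G|^2$ divides $|\Gamma|$, and $G$ is cyclic or of the form \eqref{eqmetacyclic}.
\end{lmm}

\begin{proof}
Let $P$ be a Sylow $p$-subgroup of $\Gamma$. Then $Q=\phi(P)$ is a Sylow $p$-subgroup of $G$. The map $P\to Q$ factors through $\phi^{-1}(Q)$, so it is zero on $H_3$. We first show that $Q$ is cyclic and that $|Q|^2$ divides $|P|$.

\smallskip
\emph{Case 1. $P$ is cyclic.} Write $|P|=p^a$ and $|Q|=p^b$. For finite groups, there are natural isomorphisms
$$H^2(\,\cdot\,;\Z)\cong\mathrm{Hom}(\,\cdot\,,\mathbb{Q}/\Z),\qquad H^4(\,\cdot\,;\Z)\cong\mathrm{Hom}(H_3(\,\cdot\,;\Z),\mathbb{Q}/\Z).$$
A generator $u$ of $H^2(Q;\Z)$ pulls back to $p^{a-b}w$, where $w$ is a generator of $H^2(P;\Z)$. Hence
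$$0=\phi^*(u^2)=p^{2(a-b)}w^2 .$$
Since $w^2$ generates $H^4(P;\Z)\cong\Z/p^a$, we get $2b\leq a$.

\smallskip
\emph{Case 2. $P$ is generalized quaternion.} The commutator subgroup $P'$ is cyclic, and $V=P/P'\cong\Z/2\times\Z/2$.

Suppose that $Q$ is not cyclic. Then the $2$-group $Q$ maps onto $\Z/2\times\Z/2$. So $P\to V$ factors through $Q$ and is zero on $H_3(\,\cdot\,;\Z)$. Let $L=\Sp^3/P$. We have $H^1(L;\F_2)=H^1(V;\F_2)$, and $[L]$ maps to zero in $H_3(V;\F_2)$. Thus all triple products of classes in $H^1(L;\F_2)$ vanish. By Poincar\'e duality, all products of two such classes vanish as well.

The group $H^2(V;\F_2)$ is spanned by products of classes of degree $1$, and $H^2(P;\F_2)\to H^2(L;\F_2)$ is injective. Hence the last map in the exact sequence
$$H^1(P';\F_2)^V\longrightarrow H^2(V;\F_2)\longrightarrow H^2(P;\F_2)$$
is zero. This is impossible, because the first term has dimension at most $1$ and the second has dimension $3$.

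Therefore $Q$ is cyclic. It is then a cyclic quotient of $V$, so $|Q|\leq2$. As $|P|\geq8$, we see that $|Q|^2$ divides $|P|$.

\smallskip
We have shown that $|G|^2$ divides $|\Gamma|$, and that all Sylow subgroups of $G$ are cyclic.

Now view $\Gamma$ as a subgroup of $U(2)$, and let $C\leq G$ be the image of the scalar matrices in $\Gamma$. Then $C$ is central, and $G/C$ is a quotient of a finite subgroup of $PU(2)\cong SO(3)$. Such a quotient is cyclic, dihedral, $A_4$, $S_4$ or $A_5$. The Sylow $2$-subgroups of $G/C$ are cyclic, so $G/C$ is cyclic or dihedral.

Let $A\leq G$ be the preimage of a cyclic subgroup of $G/C$ of index at most $2$. The group $A$ is a central extension of a cyclic group, so it is abelian. Its Sylow subgroups are cyclic, so it is cyclic.

Let $A_0$ be the odd part of $A$, and let $t$ generate a Sylow $2$-subgroup of $G$. Then $G=A_0\rtimes\langle t\rangle$. Since $t^2\in A$, the element $t$ acts on each primary component of $A_0$ by an automorphism of order at most $2$, that is, by $\pm1$. If all signs are positive, then $G$ is cyclic. Otherwise, collecting the components according to their signs gives \eqref{eqmetacyclic}.
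\end{proof}

\end{document}
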